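\documentclass[aps,prb,preprint]{revtex4-2}
\usepackage{amsmath,amssymb}
\begin{document}

\title{Completeness of Composite Fermion Excitons at Filling 1/3}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The identification of the low-energy excitations of fractional quantum Hall states with excitons of composite fermions has rested on numerical evidence. It is proved here for the hard-core ($V_1$) interaction at filling 1/3. Every eigenstate with energy at most $E$ lies within $C_E\,e^{-\sqrt r/19}$ of the span of the projected wave functions with at most $r$ excitons. The constant is independent of the number $N$ of electrons, and only $O(\ln N)$ composite fermion levels are needed. Diagonalization in this span gives the exact dispersion up to an error $Ce^{-\sqrt r/20}$, uniformly in system size and wave vector. The proof uses the recently established gap of the model. It also shows that an electron added to a quasihole state is exactly a superposition of states with at most three excited composite fermions.
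\end{abstract}

\maketitle

\section{Introduction}

The Laughlin wave function \cite{Laughlin} describes the fractional quantum Hall state at $\nu=1/3$, and it is the exact ground state of Haldane's $V_1$ pseudopotential \cite{Haldane}. The neutral excitations of this model are not known exactly. Girvin, MacDonald and Platzman \cite{GMP} approximated them by a density wave. Their single mode approximation (SMA) produces a roton minimum, but it fails at large wave vectors, where the excitation separates into two fractional charges.

In the composite fermion (CF) theory \cite{Jain}, the ground state is a filled CF Landau level, and an excitation is obtained by promoting a composite fermion out of it. Kamilla, Wu and Jain (KWJ) \cite{KWJ} computed the Coulomb dispersion of this exciton, with the projected wave function for 20 electrons at 1/3, and with unprojected wave functions at 1/3, 2/5 and 3/7. They also pointed out that one exciton may be insufficient at small wave vectors, where the lowest state might contain two.

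The calculation has since been extended in several ways. An approximate projection \cite{JK} made much larger systems accessible \cite{Scarola,GJ1}. Two-exciton states \cite{Park} and higher CF levels \cite{Majumder} were included, and the mixing of such states is now treated by ``CF diagonalization'' \cite{Mandal}. The excited bands have been compared in detail with exact spectra \cite{BWJ}, and the SMA state has been found to lie in the span of the single excitons \cite{BSJ,GJ2}.

All these calculations give upper bounds on the energy, and their accuracy can be checked directly only in small systems. They leave open whether a fixed number of excitons describes the true eigenstates in the thermodynamic limit. The existing rigorous results do not settle this either. The $V_1$ model was recently shown to have a gap \cite{OpenAI,Gao} (see also Ref.~\cite{SK}), but a gap does not identify the states above it. Haegeman {\em et al.} \cite{Haegeman} justified a generalized SMA for gapped spin systems, assuming an isolated band that a local operator excites with finite weight. Neither a continuum nor a distant pair of fractional charges meets that assumption.

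We prove that, in the $V_1$ model at $\nu=1/3$, {\em every} eigenstate of bounded energy is a superposition of states with a bounded number of CF excitons, up to an arbitrarily small error. The projected exciton of KWJ thereby becomes the first member of a sequence that converges to the exact dispersion, at a rate independent of system size and wave vector. To our knowledge no such result was known for any two-dimensional fractional quantum Hall liquid.

The paper is organized as follows. Section II defines the exciton spaces and states the result. Section III expresses zero modes with added electrons as projected CF wave functions. Section IV derives two bounds on the interaction energy. Section V shows that a state of low energy is close to a zero mode with a few added electrons. Section VI assembles the proof, and Section VII discusses its scope.

The following notation is used throughout.

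\noindent $M=3(N-1)$, $J=2(N-1)$, $M^*=N-1$: the flux of the electrons, of the Jastrow factor, and of the composite fermions.

\noindent ${\cal P}$, ${\cal A}$: the projectors on the lowest Landau level (LL) and on antisymmetric states.

\noindent $X_{r,n}$: the span of the CF states with at most $r$ excitons, in CF levels $0,\dots,n$. We write $X_r$ when the levels are unrestricted.

\noindent $Y_m$: the span of the zero modes with at most $m$ added electrons.

\noindent $C,\ C_E,\ C_m,\dots$: constants that depend only on their subscripts and never on $N$.

\section{Composite fermion excitons}

We work on the sphere. A point is a unit spinor $x=(u_x,v_x)$, the measure $dx$ has total mass one, and $[x,y]=u_xv_y-v_xu_y$. The lowest LL at flux $d$ is the space $V_d$ of homogeneous polynomials of degree $d$, with $\|f\|^2=(d+1)\int|f|^2dx$. The coherent state $e_x^d(y)=(u_x^*u_y+v_x^*v_y)^d$ is normalized, and $\langle e_x^d|f\rangle=f(x)$. Hence
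\begin{equation}
\max|f|\le\|f\|\le\sqrt{d+1}\,\max|f| .
\label{sup}
\end{equation}
We write $e_x=e^M_x$, and $\Delta(z)=\prod_{i<k}[z_i,z_k]$ for any list $z$ of points.

The Hamiltonian is
\begin{equation}
H=\sum_{i<k}h_{ik},
\end{equation}
where $h_{ik}$ projects a pair in $V_M\otimes V_M$ on relative angular momentum one. We consider $H$ for every number of electrons at the fixed flux $M$. Its zero modes are the states $\Delta^3f$ with $f$ symmetric.

We use the following theorem of Ref.~\cite{OpenAI}. There are $\gamma>0$ and $M_0$ such that
\begin{equation}
H^2\ge\gamma H\quad\mbox{for all $M\ge M_0$ and every number of electrons.}
\label{gap}
\end{equation}
Ref.~\cite{OpenAI} gives $\gamma=1/25$, and Theorem 1.1 of Ref.~\cite{Gao} gives $\gamma=1/5$. We assume $M\ge M_0$ and $N\ge3$ from now on.

The CF wave functions are ${\cal P}\Delta^2\Phi$, where $\Phi$ is a Slater determinant of $N$ particles at flux $M^*$. The projection is the exact one, as in KWJ. The space $X_{r,n}$ is spanned by the states for which $\Phi$ has at most $r$ particles outside the lowest level and none above level $n$. It is rotationally invariant. The space $X_0$ contains only the Laughlin state, and $X_{1,1}$ adds the exciton of KWJ.

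Let $E_L$ be the lowest eigenvalue of $H$ for $N$ electrons with angular momentum $L$, which corresponds to the wave vector $kl_0=L/\sqrt{M/2}$. Let $E_L^{r,n}$ be the minimum of $\langle H\rangle$ in $X_{r,n}$ at the same $L$.

\medskip
\noindent{\bf Theorem.} {\em For every $E>0$ and $r\ge1$ there are constants $C_E$ and $B_{E,r}>0$ with the following property. If $N\ge r$ and $n\ge B_{E,r}\ln N$, every normalized $N$-electron eigenstate $\psi$ with energy at most $E$ satisfies}
\begin{equation}
{\rm dist}(\psi,X_{r,n})\le C_E\,e^{-\sqrt r/19}.
\label{main1}
\end{equation}
{\em Moreover, if $N\ge r$ and $n\ge B_{28,r}\ln N$, then for all $2\le L\le N$}
\begin{equation}
0\le E_L^{r,n}-E_L\le C\,e^{-\sqrt r/20}.
\label{main2}
\end{equation}

For fixed $r$ the dimension of this space is polynomial in $N$, while that of the lowest LL is exponential. The restriction on $n$ matters. The CF levels extend up to $2(N-1)$, and a composite fermion in the highest of them is, after projection, an ordinary electron \cite{GJ2}.

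\section{Projected wave functions}

Let $Y_m$ be spanned by the states
\begin{equation}
c^\dagger(f_1)\cdots c^\dagger(f_j)\,\varphi,\qquad j\le m,
\label{Y}
\end{equation}
where the $f_i\in V_M$ are normalized and $\varphi$ is any zero mode. For $\chi\in Y_m$, let $|\chi|_m$ be the infimum of $\sum\|\varphi\|$ over all ways of writing $\chi$ as a sum of such states. In this section we show that, for $N$-electron states $\chi\in Y_m$ with $3m\le N$,
\begin{equation}
\chi\in X_{3m},\qquad
{\rm dist}(\chi,X_{3m,n})\le N^{C_m}(2/3)^{n/2}\,|\chi|_m .
\label{YX}
\end{equation}

\subsection{Orbitals as operators}

It is useful to regard a CF orbital as a map from vortex states to electron states, as in Ref.~\cite{PHR}. An orbital $\phi$ at flux $M^*$ defines $O_\phi:V_J\to V_M$ by $O_\phi g={\cal P}(\phi g)$. If $\Phi$ is the determinant of $\phi_1,\dots,\phi_N$, then ${\cal P}\Delta^2\Phi\propto{\cal A}\,(O_{\phi_1}\otimes\cdots\otimes O_{\phi_N})\Delta^2$.

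Every map $O:V_J\to V_M$ is of the form $O_\phi$. Indeed, a map orthogonal to all $O_\phi$ has $\langle e^M_x|O|e^J_x\rangle=0$ for all $x$, and therefore vanishes. The space of maps contains each spin $M^*/2+l$, $0\le l\le J$, exactly once. By rotational invariance, this component is the image of CF level $l$. Level 0 consists of the multiplications by elements of $V_{M^*}$.

It follows that $X_{r,n}$ is spanned by the states
\begin{equation}
{\cal A}\,(O_1\otimes\cdots\otimes O_r\otimes1)\,\Theta,\qquad
\Theta(\xi,z)=\Delta(\xi,z)^2\Delta(z)f(z).
\label{X}
\end{equation}
Here the $O_i$ contain levels up to $n$ and act on $\xi=(\xi_1,\dots,\xi_r)$, and $f$ is symmetric of degree $r$ in each of the other $N-r$ variables $z$. As a function of $z$, $\Theta$ is a zero mode. Hence
\begin{equation}
X_r\subset Y_r .
\label{XY}
\end{equation}

\subsection{An electron as three composite fermions}

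That an added electron consists of three excited composite fermions is a familiar picture, with good numerical support \cite{Peterson}. We need it as an identity.

Fix $1\le j\le m$. By Carath\'eodory's theorem, the completeness relation of the coherent states can be replaced by a finite sum $\sum_x\omega_x|e_x\rangle\langle e_x|=1$ over at most $(M+1)^2$ nodes, with $\omega_x>0$ and $\sum\omega_x=M+1$. Take $3j$ independently and randomly rotated copies of this set. For two independent points, $|[x,y]|^2$ is uniform on $[0,1]$. A union bound therefore shows that the copies can be chosen so that
\begin{equation}
|[x,y]|\ge\frac1{3j(M+1)^2}
\label{sep}
\end{equation}
for all nodes in different copies. Expand $f_i$ in Eq.~(\ref{Y}) over the $i$th copy. The moduli of the coefficients sum to at most $M+1$, so it suffices to treat
\begin{equation}
\chi=c^\dagger(e_{x_1})\cdots c^\dagger(e_{x_j})\,\varphi,\qquad \varphi=\Delta^3f .
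\end{equation}
The state $\varphi$ has $N'=N-j$ electrons, and $f$ has degree $3j$ in each variable.

Lagrange interpolation of $e_x^{N'-1}$ at $z_1,\dots,z_{N'}$, evaluated at $x$, gives
\begin{equation}
\Delta(z_1,\dots,z_{N'})=N'{\cal A}\left[e_x^{N'-1}(z_1)\,\Delta(x,z_2,\dots,z_{N'})\right].
\end{equation}
This identity moves one vortex of an electron to an arbitrary point $x$. Its right side contains $\Delta(z_2,\dots,z_{N'})$ times a symmetric factor, so it can be iterated. We apply it $2j$ times to one factor $\Delta$ of $\varphi$, with the points $(x'_1,\dots,x'_{2j})=(x_1,x_1,\dots,x_j,x_j)$.

Call the $2j$ electrons singled out in this way $y$, and the remaining $N-3j$ electrons $z$. With $G(x)=\prod_k[x,z_k]$, the result is
\begin{align}
\chi&=\beta\,{\cal A}\left[e_{x_1}\otimes\cdots\otimes e_{x_j}\otimes\Xi\right],\\
\Xi(y,z)&=w(y)\,\Delta(y)^2f(y,z)\,\Delta(z)^3\prod_{i=1}^jG(x_i)^2\prod_{b=1}^{2j}G(y_b)^2 ,
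\end{align}
where $|\beta|\le N^{3j}$ and $w(y)=\prod_be_{x'_b}^{N'-b}(y_b)\prod_{b<b'}[x'_b,y_{b'}]$. Note that $|w|\le1$. Each of the $3j$ distinguished electrons now carries exactly two vortices.

Next expand $\Xi$ in $y_b$ over copy number $j+b$ of the nodes. Put $\zeta=(x_1,\dots,x_j,y_1,\dots,y_{2j})$, $\omega_y=\prod_b\omega_{y_b}$ and
\begin{equation}
O_x=|e_x^M\rangle\langle e_x^J| ,\qquad
\Theta_y(\xi,z)=\Delta(\xi,z)^2\Delta(z)f(y,z).
\end{equation}
Since $\Delta(\zeta,z)^2=\Delta(\zeta)^2\Delta(z)^2\prod_aG(\zeta_a)^2$, we obtain
\begin{equation}
\chi=\beta\sum_y\omega_y\,\frac{w(y)\Delta(y)^2}{\Delta(\zeta)^2}\;
{\cal A}\,(O_{\zeta_1}\otimes\cdots\otimes O_{\zeta_{3j}}\otimes1)\,\Theta_y .
\label{three}
\end{equation}
Every term has the form (\ref{X}) with $r=3j$, so $\chi\in X_{3j}$. By Eq.~(\ref{sep}), the moduli of the coefficients sum to at most $N^{C_j}$.

\subsection{Truncation of the levels}

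We first approximate $O_x$. Take $x=(1,0)$, set $\theta=J/M=2/3$, and define $p_n(k)$ by
\begin{equation}
1-\left(\frac{\theta-t}{1-t}\right)^{n+1}=\sum_{k\ge0}p_n(k)\,t^k .
\end{equation}
The left side is a combination of $(1-t)^{-1},\dots,(1-t)^{-n-1}$. Hence $p_n$ is a polynomial in $k$ of degree at most $n$. On the circle $|t|=\sqrt\theta$ the fraction has modulus $\sqrt\theta$, and Cauchy's estimate gives $|\delta_{k0}-p_n(k)|\le\theta^{(n+1-k)/2}$.

Let $O_{x,n}$ send $u^{J-k}v^k$ to $p_n(k)\,u^{M-k}v^k$. It is a polynomial of degree at most $n$ in $L_z$, followed by multiplication by $u^{M^*}$. It therefore contains only spins up to $M^*/2+n$, that is, levels up to $n$. The map $O_x$ has the same form with $\delta_{k0}$ in place of $p_n(k)$. Since $\|u^{d-k}v^k\|^2=1/\binom dk$ and $\binom Jk/\binom Mk\le\theta^k$,
\begin{equation}
\|O_x-O_{x,n}\|\le\theta^{(n+1)/2}.
\label{trunc}
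\end{equation}
Rotation gives $O_{x,n}$ for every $x$.

It remains to bound $\Theta_y$ in $V_J^{\otimes3j}\otimes V_M^{\otimes(N-3j)}$. Fix $z$ and let $G_*=\max_x|G(x)|$. By Eq.~(\ref{sup}),
\begin{equation}
\|\Theta_y(\cdot,z)\|\le(J+1)^{3j/2}\,G_*^{6j}\,|\Delta(z)|^3\,|f(y,z)| .
\label{up}
\end{equation}
We compare this with $\varphi(y,z)=\Delta(z)^3\prod_bG(y_b)^3\cdot\Delta(y)^3f(y,z)$, whose last two factors together have degree $9j-3$ in each $y_b$.

Bombieri's inequality \cite{Bombieri} states that $\|ab\|^2\ge\|a\|^2\|b\|^2/\binom{d+d'}{d}$ for $a\in V_d$ and $b\in V_{d'}$. Multiplication by $G^3$, as a map from $V_{9j-3}$ to $V_M$, thus has all singular values at least $G_*^3\binom M{9j-3}^{-1/2}$. Multiplication by $\Delta(y)^3$ is injective on $V_{3j}^{\otimes2j}$, a space independent of $N$. It is therefore bounded below by some $a_j>0$. Consequently, for every $y$,
\begin{equation}
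\|\varphi(\cdot,z)\|\ge a_j\binom M{9j-3}^{-j}G_*^{6j}\,|\Delta(z)|^3\,|f(y,z)| .
\label{down}
\end{equation}
Comparing Eqs.~(\ref{up}) and (\ref{down}) and integrating over $z$ gives $\|\Theta_y\|\le N^{C_j}\|\varphi\|$.

Now replace each $O_\zeta$ in Eq.~(\ref{three}) by $O_{\zeta,n}$. The new state lies in $X_{3j,n}$. By Eq.~(\ref{trunc}), it differs from $\chi$ by at most $N^{C_j}\theta^{n/2}\|\varphi\|$, with a larger $C_j$. Terms with $j=0$ are multiples of the Laughlin state and need no approximation. This proves Eq.~(\ref{YX}).

\section{Interaction energy}

Let $e'_x$ be the normalized orbital with angular momentum $M/2-1$ about the axis $x$. The range of $h_{12}$ is one multiplet of dimension $\mu=2M-1$, and its highest weight state is the determinant $e_x\wedge e'_x$. Schur's lemma gives
\begin{equation}
h_{12}=\mu\int|e_x\wedge e'_x\rangle\langle e_x\wedge e'_x|\,dx,\qquad
H=\mu\int b_x^\dagger b_x\,dx,
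\label{coh}
\end{equation}
with $b_x=c(e'_x)c(e_x)$.

\subsection{Energy of the exciton states}

The operators $b_x$ annihilate zero modes, and removing an electron from a zero mode leaves a zero mode. Commuting $b_x$ through the creation operators in Eq.~(\ref{Y}) therefore yields at most $(m+1)^2$ terms, each in $Y_{m-1}$. Thus
\begin{equation}
b_xY_m\subset Y_{m-1},\qquad HY_m\subset Y_{m+1},\qquad
|H\chi|_{m+1}\le\mu(m+1)^2|\chi|_m .
\label{HY}
\end{equation}

Let $\lambda_m$ be the maximum of $\langle H\rangle$ over normalized states in $Y_m$, for all electron numbers. Clearly $\lambda_0=0$. For $\chi\in Y_m$,
\begin{equation}
\langle H^2\rangle=\mu^2\iint\langle b_x\chi|[b_x,b_y^\dagger]|b_y\chi\rangle\,dx\,dy
+\mu\int\langle b_x\chi|H|b_x\chi\rangle\,dx .
\end{equation}
The second term is at most $\lambda_{m-1}\langle H\rangle$.

In the first term, $\|[b_x,b_y^\dagger]\|$ is bounded by the sum of the moduli of the four overlaps between $e_x,e'_x$ and $e_y,e'_y$. With $t=|[x,y]|^2$, these are $(1-t)^{M/2}$, $\sqrt{Mt}\,(1-t)^{(M-1)/2}$ (twice), and $|1-Mt|(1-t)^{M/2-1}$. Their sum is at most $(3+2Mt)(1-t)^{M/2-1}$, whose integral over $0\le t\le1$ is less than $14/M$. By the Schur test, the first term is at most $28\langle H\rangle$.

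Hence $\langle H\rangle^2\le\langle H^2\rangle\le(28+\lambda_{m-1})\langle H\rangle$. Induction on $m$, together with $HY_m\subset Y_{m+1}$, gives
\begin{equation}
\lambda_m\le28m,\qquad \|H\chi\|\le28(m+1)\|\chi\|\quad(\chi\in Y_m).
\label{upper}
\end{equation}
By Eq.~(\ref{XY}), the same bounds hold for all states with at most $m$ excitons.

\subsection{Removal of one electron}

For a set $S$ of particle labels, let $P_S$ project on the states that are antisymmetric in $S$ and are annihilated by all $h_{ik}$ with $i,k\in S$. If $S\subset S'$, then $P_{S'}\le P_S$. For $|S|\le1$ we have $P_S=1$. The operator
\begin{equation}
F_S=\sum_{j\in S}\left(P_{S\setminus j}-P_S\right)
\end{equation}
counts the electrons whose removal turns an excited state into a zero mode. Lemm {\em et al.} \cite{LNWY} introduced it to bound gaps. We use the converse relation: on states antisymmetric in $S$,
\begin{equation}
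0\le F_S\le\kappa\equiv8/\gamma .
\label{F}
\end{equation}

To prove this, let $S=\{1,\dots,a\}$, and let $\psi$ be a normalized antisymmetric eigenvector of $F_S$ with eigenvalue $\lambda>0$. It is orthogonal to the zero modes. The vector $\xi=P_{S\setminus a}\psi$ satisfies $\|\xi\|^2=\lambda/a$ and ${\cal A}\xi=(\lambda/a)\psi$.

The vector ${\cal A}\xi$ is an average of $a$ permuted copies of $\xi$, and $h_{1a}$ annihilates all but two of them. Equation (\ref{gap}) then gives
\begin{equation}
\gamma\frac{\lambda^2}{a^2}\le\binom a2\|h_{1a}{\cal A}\xi\|^2
\le\binom a2\frac4{a^2}\|h_{1a}\xi\|^2
=\frac2a\Big\langle\xi\Big|\sum_{i<a}h_{ia}\Big|\xi\Big\rangle .
\label{Fproof}
\end{equation}

We bound the last sum by the exclusion principle; similar averaging arguments appear in Refs.~\cite{OpenAI,Gao}. In Eq.~(\ref{coh}), use $|e\wedge e'\rangle\langle e\wedge e'|\le|e,e'\rangle\langle e,e'|+|e',e\rangle\langle e',e|$. The particles $i<a$ occupy any orbital at most once. Therefore
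\begin{equation}
\sum_{i<a}h_{ia}\le\mu\int\left(|e_x\rangle\langle e_x|+|e'_x\rangle\langle e'_x|\right)_a dx=\frac{2\mu}{M+1}<4 .
\end{equation}
The right side of Eq.~(\ref{Fproof}) is thus at most $8\lambda/a^2$, which proves Eq.~(\ref{F}).

\section{Random removal of electrons}

We now show that a state of low energy is close to $Y_m$ for an $m$ independent of $N$. This does not follow at once from the gap, which bounds the total energy of an excited state and not the energy per defect. The idea is to remove electrons at random. A state of low energy becomes a zero mode once a fixed fraction of them is gone, whereas a state far from $Y_m$ does not.

Delete each of the $N$ labels independently with probability $\tau$. Let $S$ be the set of survivors, and let an overline denote the average over $S$. The operator $W(\tau)=\overline{P_S}$ preserves antisymmetry, and $0\le W\le1$. For a normalized antisymmetric state, put
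\begin{equation}
g(\tau)=\langle W(\tau)\rangle .
\end{equation}
This is a polynomial, positive on $(0,1]$, with $g(1)=1$. A given pair survives with probability $(1-\tau)^2$. Applying Eq.~(\ref{gap}) to the survivors gives
\begin{equation}
1-g(1-s)\le s^2\langle H\rangle/\gamma,\qquad0<s<1 .
\label{thin}
\end{equation}

\subsection{A monotonicity formula}

We claim that $\alpha(\tau)=\tau g'/g$ satisfies
\begin{equation}
\frac d{d\tau}\left[\frac{\alpha(\tau)}{(1-\tau)^{\kappa-1}}\right]\ge0 .
\label{mono}
\end{equation}
The function $\alpha$ plays the role of Almgren's frequency for harmonic functions \cite{Almgren}.

Let $D_j=P_{S\setminus j}-P_{S\cup j}$. This is a projector, and it does not depend on whether $j\in S$. Put $U=\sum_{j\notin S}D_j$, and note that $F_S=\sum_{j\in S}D_j$. Differentiating the product measure, as in Russo's formula \cite{Russo}, gives $g'=\sum_j\overline{\langle D_j\rangle}$. Hence
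\begin{equation}
\overline{\langle U\rangle}=\tau g',\qquad\overline{\langle F_S\rangle}=(1-\tau)g' .
\label{first}
\end{equation}

A second derivative gives
\begin{equation}
g''=\sum_{j\ne l}\overline{\langle P_R-P_{Rj}-P_{Rl}+P_{Rjl}\rangle},
\end{equation}
where $R=S\setminus\{j,l\}$ and $Rj$ stands for $R\cup j$. Because the projectors are nested,
\begin{equation}
P_R-P_{Rj}-P_{Rl}+P_{Rjl}=(P_R-P_{Rj})(P_R-P_{Rl})-(P_{Rj}-P_{Rjl})(P_{Rl}-P_{Rjl}).
\end{equation}
The term $P_{Rj}P_{Rl}$ cancels between the two products, so these two projectors need not commute.

The first product equals $D_jD_l$ when $j,l\notin S$, which has probability $\tau^2$. The second equals $D_lD_j$ when $j,l\in S$, which has probability $(1-\tau)^2$. Both events are independent of $R$. Therefore
\begin{equation}
g''=\frac{\overline{\langle U^2-U\rangle}}{\tau^2}-\frac{\overline{\langle F_S^2-F_S\rangle}}{(1-\tau)^2}.
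\end{equation}

Since $U=P_SU$, the Cauchy--Schwarz inequality gives $(\overline{\langle U\rangle})^2\le g\,\overline{\langle U^2\rangle}$. Equation (\ref{F}) gives $\langle F_S^2\rangle\le\kappa\langle F_S\rangle$. With Eq.~(\ref{first}),
\begin{equation}
g''\ge\frac{g'^2}g-\frac{g'}\tau-(\kappa-1)\frac{g'}{1-\tau}.
\end{equation}
This is equivalent to $\alpha'\ge-(\kappa-1)\alpha/(1-\tau)$, which is Eq.~(\ref{mono}).

Now let $\ell(\tau)=-\ln g(\tau)=\int_\tau^1\alpha(\tau')\,d\tau'/\tau'$. For $\tau\le1-s\le\tau'$, Eq.~(\ref{mono}) gives $\alpha(\tau')\ge\alpha(\tau)(1-\tau')^{\kappa-1}$. Integrating over $\tau'$ yields $\ell(1-s)\ge\alpha(\tau)s^\kappa/\kappa$. Integrating this bound on $\alpha(\tau)$ from $\tau_0$ to $1-s$ yields
\begin{equation}
\ell(\tau_0)\le\ell(1-s)\left[1+\kappa s^{-\kappa}\ln(1/\tau_0)\right].
\label{circle}
\end{equation}
For $\tau_0>1-s$ the inequality is trivial, because $\ell$ is nonincreasing.

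\subsection{States of low energy}

For $m\le N$, let $A_m$ be the average of $P_S$ over all sets with $|S|=N-m$. On antisymmetric states,
\begin{equation}
A_m=\binom Nm^{-1}\sum_{|I|=m}c_I^\dagger P^{(0)}c_I ,
\end{equation}
where $I$ runs over subsets of an orthonormal basis of $V_M$ and $P^{(0)}$ projects on the zero modes. Let $\Pi_m$ be the spectral projector of $A_m$ for the eigenvalues $\ge N^{-m-1}$. Any $\eta$ in its range equals $A_m\xi$ with $\|\xi\|\le N^{m+1}\|\eta\|$. Thus
\begin{equation}
\eta\in Y_m,\qquad|\eta|_m\le N^{m+1}(M+1)^m\|\eta\| .
\label{cond}
\end{equation}

The $A_m$ increase with $m$, and more than $m$ labels are deleted with probability at most $(N\tau)^{m+1}$. Hence $W(N^{-2})\le A_m+N^{-m-1}$. A normalized state annihilated by $\Pi_m$ therefore has $g(N^{-2})\le N^{-m}$.

Insert $\tau_0=N^{-2}$ in Eq.~(\ref{circle}). Its left side is then at least $m\ln N$, and the bracket is at most $3\kappa s^{-\kappa}\ln N$. The logarithms cancel, and for such a state
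\begin{equation}
g(1-s)\le\exp(-ms^\kappa/3\kappa).
\label{far}
\end{equation}

Finally, let $\psi$ be any normalized $N$-electron state. Put $\psi'=(1-\Pi_m)\psi$ and $W=W(1-s)$. Then $\|\psi'\|^2=\langle\psi|1-W|\psi'\rangle+\langle\psi|W|\psi'\rangle$. Apply the Cauchy--Schwarz inequality to both terms, using Eq.~(\ref{thin}) for $\psi$ in the first and Eq.~(\ref{far}) for $\psi'$ in the second. This gives
\begin{equation}
\|(1-\Pi_m)\psi\|\le s\sqrt{\langle H\rangle/\gamma}+\exp(-ms^\kappa/6\kappa),\qquad 0<s<1 .
\label{few}
\end{equation}
The right side does not contain $N$.

Equation (\ref{few}) already shows that missing excitons cost energy. If $6\kappa<m\le N/3$ and $\psi$ is orthogonal to $X_{3m}$, then $\Pi_m\psi=0$ by Eq.~(\ref{YX}). The choice $s^\kappa=6\kappa/m$ gives
\begin{equation}
\langle H\rangle\ge\gamma(1-e^{-1})^2(m/6\kappa)^{2/\kappa}.
\end{equation}

\section{Exciton dispersion}

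\subsection{Eigenstates}

We improve Eq.~(\ref{few}) for eigenstates with a Chebyshev filter, as is done for ground states in Ref.~\cite{AKLV}.

Given $E$, choose $s$ and then $m$ so that both terms in Eq.~(\ref{few}) are at most $1/4$ whenever $\langle H\rangle\le E+1$. This $m$ depends only on $E$. Put $k=\lfloor r/3\rfloor$. We may assume $k>m$, since otherwise Eq.~(\ref{main1}) holds trivially for large $C_E$.

Let $Q$ project on energies at most $E+1$. Then $\|(1-\Pi_m)Q\|\le1/2$, so $Q\Pi_mQ\ge\frac34Q$. For an eigenstate $\psi$ with energy $E_\psi\le E$, define $\eta=\Pi_m(Q\Pi_mQ)^{-1}\psi$, with the inverse taken on the range of $Q$. Then
\begin{equation}
\eta=\psi+\eta',\qquad Q\eta'=0,\qquad\|\eta\|^2\le4/3 .
\end{equation}

Put $d=k-m$ and $\Lambda=112k$. With $T_d$ the Chebyshev polynomial, define
\begin{equation}
p(\lambda)=\frac{T_d\big(1-2(\lambda-E-1)/\Lambda\big)}{T_d\big(1+2(E+1-E_\psi)/\Lambda\big)} .
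\end{equation}
Then $p(E_\psi)=1$. The denominator is at least $T_d(1+2/\Lambda)\ge\frac12e^{d/\sqrt\Lambda}$. For $\lambda\ge E+1$, the numerator is at most $1+(4\lambda/\Lambda)^d$ in modulus.

Equations (\ref{HY}) and (\ref{upper}) give $\|H^d\eta'\|\le\|H^d\eta\|\le(\Lambda/4)^d\|\eta\|$. Hence
\begin{equation}
\|p(H)\eta-\psi\|=\|p(H)\eta'\|\le5e^{-d/\sqrt\Lambda}\le5e^{(\sqrt m+1)/10}\,e^{-\sqrt r/19}.
\end{equation}
The last step uses $d/\sqrt\Lambda\ge(\sqrt k-\sqrt m)/\sqrt{112}$ and $\sqrt k\ge\sqrt{r/3}-1$.

The coefficients of $p$ are bounded in terms of $E$ and $r$. By Eqs.~(\ref{HY}) and (\ref{cond}), $p(H)\eta\in Y_k$ and $|p(H)\eta|_k\le N^{C_{E,r}}$. Since $3k\le r\le N$, Eq.~(\ref{YX}) places $p(H)\eta$ within $e^{-\sqrt r}$ of $X_{r,n}$ as soon as $n\ge B_{E,r}\ln N$, for large enough $B_{E,r}$. This proves Eq.~(\ref{main1}).

\subsection{Energies}

We first check the known fact that the exciton of KWJ survives projection for $2\le L\le N$. In the coordinate $z=v/u$, the maps of level 1 are $a(z)\partial-Ja'(z)/(N+1)$, where $a$ has degree at most $N+1$. For $r=1$, the function $f$ in Eq.~(\ref{X}) has degree at most one in each variable and is determined by $\tilde f(t)=f(t,\dots,t)$. The extremal state of angular momentum $L$ corresponds to $\sum a(w)\tilde f(t)=(w-t)^{N-L}$.

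As $z_1,z_2\to w$, the term of the wave function linear in $z_1-z_2$ is a fixed nonzero polynomial times $\sum a(w)f(w,z_3,\dots,z_N)$. We have $f(w,t,\dots,t)=\tilde f+(w-t)\tilde f'/(N-1)$. At $z_3=\dots=z_N=t$ the sum therefore equals
\begin{equation}
\frac{L-1}{N-1}\,(w-t)^{N-L},
\end{equation}
which is nonzero for $L\ge2$. Equations (\ref{XY}) and (\ref{upper}) now give $E_L\le E_L^{r,n}\le28$ for all $r,n\ge1$.

Let $\psi$ be an eigenstate with angular momentum $L$ and energy $E_L$, and let $\chi$ be its orthogonal projection on $X_{r,n}$. The state $\chi$ has the same $L$, and $\|\chi-\psi\|\le\epsilon\equiv C_{28}\,e^{-\sqrt r/19}$. Since $\chi\in Y_r$,
\begin{equation}
\langle\chi|H-E_L|\chi\rangle=\langle\chi-\psi|H-E_L|\chi\rangle\le28(r+2)\,\epsilon\,\|\chi\| .
\end{equation}
If $\epsilon\le1/2$, then $\|\chi\|\ge1/2$ and $E_L^{r,n}-E_L\le56(r+2)\epsilon$. If $\epsilon>1/2$, the same bound follows from $E_L^{r,n}\le28$. This proves Eq.~(\ref{main2}).

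\section{Conclusion}

For the hard-core interaction at $\nu=1/3$, the excitons of composite fermions account for the entire low-energy spectrum. The number of excitons needed for an accuracy $\epsilon$ grows at most as $\ln^2(1/\epsilon)$ and does not grow with the system. The proof makes no assumption about screening in the Laughlin plasma, about an isolated branch, or about a coupling to the density. It therefore applies equally to the roton, to the separated fractional charges at large wave vectors, and to the continuum at small wave vectors, where KWJ questioned the adequacy of a single exciton.

Several limitations should be stated. The constants are very large, since our choice of $m$ grows as $(E/\gamma)^{\kappa/2}$. The theorem thus does not explain why one exciton is already so accurate, and it does not locate the minima of the dispersion. We expect the factor $\ln N$ in the number of levels to be unnecessary, but we have not removed it. The argument relies on the exact zero modes and on the gap of the $V_1$ model, and it does not cover the Coulomb interaction or the states at 2/5 and 3/7.

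\end{document}
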